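# Koszul Hadamard products of operads: Loday's dialgebra theorem beyond the associative case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday proved that the operad $\mathrm{Dias}=\mathrm{Perm}\otimes\mathrm{As}$ of dialgebras is Koszul. We prove that a Hadamard product $Q\otimes P$ is Koszul whenever two associative algebras, one attached to each factor, are Koszul. This extends Loday's theorem to all iterated di- and tri-algebras over any operad with Koszul derivative. We also prove a Gröbner criterion that is exact for monomial operads, and a sharp vanishing range valid for every Koszul operad. Finally, we construct quadratic Gröbner bases for all iterated dendriform splittings of Lie, answering a question of Madariaga.

## 1. Introduction

### 1.1. Known results

The main theorem of Loday's *Dialgebras* [Lo, Theorems 3.8 and 8.5] says that free dialgebras have no higher homology. Equivalently, Dias and its dual Dend are Koszul operads.

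Chapoton [Ch] observed that $\mathrm{Dias}=\mathrm{Perm}\otimes\mathrm{As}$, where $\otimes$ is the arity-wise (Hadamard) product. Every operad $P$ thus has a di-version $\mathrm{Perm}\otimes P$ and a tri-version $\mathrm{ComTrias}\otimes P$ [PBGN]. The Koszul dual constructions are the dendriform and tridendriform splittings $\mathrm{PreLie}\bullet-$ and $\mathrm{PostLie}\bullet-$ [Va, BBGN].

The strongest extensions of Loday's theorem that I know concern specific operads.

- Loday and Ronco [LR] treated $\mathrm{ComTrias}\otimes\mathrm{As}$. Vallette [Va] proved that $\mathrm{Perm}^{\otimes k}\otimes\mathrm{As}$ and $\mathrm{ComTrias}^{\otimes k}\otimes\mathrm{As}$ are Koszul over $\mathbb Z$ for all $k$.
- Giraudo [Gi] treated another family containing Dias. Dotsenko and Tamaroff [DT] treated pre-Poisson algebras.
- Madariaga [Ma] asked for Gröbner bases for the $k$-fold splitting of Lie and for its dual. Zhang, Gao and Zhang [ZGZ] gave such bases for the splittings with $k=1,2$.

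For algebras, Segre products preserve Koszulness [BF]. For operads the analogous statement fails: Vallette [Va] found a Koszul operad whose splitting is not Koszul. I know of no earlier general hypothesis on $P$ that makes $\mathrm{Perm}\otimes P$ Koszul.

### 1.2. New results

We work over any field $K$. Operads are symmetric, with $P(0)=0$, $P(1)=K$ and $\dim P(n)<\infty$. The operad $P$ has a weight grading that is positive in arities $\ge2$. For binary operads, the weight is the arity minus one. We give $Q\otimes P$ the weight grading of $P$.

Two algebras are attached to an operad.

- The **comb algebra** of $Q$ is the ordinary graded algebra $A_Q=\bigoplus_{n\ge0}Q(n+1)$, graded by $n$, with product $\circ_1$.
- The **derivative** of $P$ is the twisted algebra $\partial P(J)=P(J\sqcup\{*\})$, with product $\circ_*$.

Call $P$ **$\partial$-Koszul** if $\partial P$ is Koszul. This condition, spelled out in §2, comes from Khoroshkin's work on enveloping algebras [Kh]. It holds for Com, As and Lie.

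**Theorem A.** *Every $\partial$-Koszul operad is Koszul. For an operad $Q$, the following are equivalent:*

1. *$A_Q$ is a Koszul algebra;*
2. *$Q\otimes P$ is $\partial$-Koszul for every $\partial$-Koszul operad $P$;*
3. *$Q\otimes\mathrm{Lie}$ is $\partial$-Koszul.*

The space $\mathrm{ComTrias}(X)$ has as basis the nonempty subsets of $X$, which we call *marks*. The composite $J\circ_xJ'$ is $(J\setminus\{x\})\cup J'$ if $x\in J$, and $J$ otherwise. Perm is the suboperad spanned by singletons. A **replicator** is an operad
$$R=\mathrm{Perm}^{\otimes k}\otimes\mathrm{ComTrias}^{\otimes l},\qquad k+l\ge1.$$

**Theorem B.** *Let $R$ be a replicator. Then $R\otimes P$ is $\partial$-Koszul if and only if $P$ is. Moreover,*
$$P\text{ is }\partial\text{-Koszul}\ \Longrightarrow\ R\otimes P\text{ is Koszul}\ \Longrightarrow\ P\text{ is Koszul}.$$

Loday's theorem is the case $R=\mathrm{Perm}$, $P=\mathrm{As}$. Vallette's families are the cases $P=\mathrm{As}$, $kl=0$.

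Call a vertex of a rooted tree **buried** if it is not the root and none of its inputs is a leaf. The smallest example is the middle product in $x((yz)(uv))$.

**Theorem C.** *Let $R$ be a replicator. Suppose $P$ has a quadratic Gröbner basis or, more generally, a PBW basis as defined in §5. If no normal monomial has a buried vertex, then $R\otimes P$ is Koszul. If $P$ is monomial, this condition is also necessary.*

For binary operads the condition says that no normal monomial has the nonplanar shape $x((yz)(uv))$. It is therefore a finite check in arity five.

For the next statement, let $B$ denote the bar complex, graded so that Koszulness means $H^sB=0$ for $s>0$. Put $P^{\text{¡}}=H^0B(P)$.

Let $G$ be Perm or ComTrias, and put $g(n)=n$ or $g(n)=2^n-1$ respectively. For a tree $\tau$, let $\beta(\tau)$ be the number of buried vertices. Let $n_v$ be the number of inputs of $v$ that are leaves, and put
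$$w(\tau)=g(n_{\rm root})\prod_{v\ne\rm root}|g(n_v)-1|.$$

**Theorem D.** *Let $P$ be any Koszul operad. Then $H^*B(G\otimes P)(n)$ is the cohomology of a complex whose term of degree $s$ is*
$$\bigoplus_{\tau:\ \beta(\tau)=s}\ \Big(\bigotimes_{v\text{ vertex of }\tau}P^{\text{¡}}(\mathrm{in}\,v)\Big)^{\oplus w(\tau)},$$
*where $\tau$ runs over the trees with leaves $1,\dots,n$. In particular,*
$$H^sB(G\otimes P)(n)=0\qquad\text{for }s\ge1,\ n<2s+3.$$
*This bound is sharp for every $s\ge 1$.*

A *left comb* is a tree whose vertices all lie on the path from the root to the least leaf.

**Theorem E.** *If a binary operad $P$ has a quadratic Gröbner basis whose normal monomials are left combs, then so does $R\otimes P$ for every replicator $R$.*

*In characteristic zero, for every $k$, the $k$-fold dendriform splitting of Lie has shuffle generators $\mu_S$, $S\subseteq\{1,\dots,k\}$, and a quadratic Gröbner basis with leading terms*
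$$\mu_S(\mu_T(x_1,x_2),x_3),\qquad S\subseteq T.$$
*Its Koszul dual has a quadratic Gröbner basis whose leading terms are all the other two-vertex monomials.*

The method adapts Backelin's distributivity argument for algebras (see [BF]) to simplicial complexes of trees.

## 2. Coefficient systems and bar complexes

### 2.1. Coefficient systems

Let $\Delta$ be a finite simplicial complex, including its empty face. A *system* $M$ on $\Delta$ consists of finite-dimensional vector spaces $M(\tau)$ for $\tau\in\Delta$, with functorial maps $M(\tau)\to M(\sigma)$ for $\sigma\subseteq\tau$. Tensor products of systems are taken face by face.

Let $C(\Delta;M)=\bigoplus_\tau M(\tau)$, with the simplicial boundary. The signs depend on an order of the ground set, and different orders give isomorphic complexes.

For a face $\tau$, let
$$C(\tau;M)=\bigoplus_{\sigma\subseteq\tau}M(\sigma),$$
with $M(\sigma)$ in cohomological degree $|\tau|-|\sigma|$. Write $H^j(\tau;M)$ for its cohomology. Call $M$ **split** if $H^j(\tau;M)=0$ for all $\tau\in\Delta$ and all $j>0$.

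Let $E_\sigma$ be the system equal to $K$ on the faces containing $\sigma$ and zero elsewhere. Let $F_\sigma$ be the system equal to $K$ on the faces contained in $\sigma$ and zero elsewhere. In both, the maps between copies of $K$ are identities.

**Lemma 1.**

(a) *Every system $M$ has a finite resolution $0\to M\to N^0\to N^1\to\cdots$ with $N^j\cong\bigoplus_\tau H^j(\tau;M)\otimes E_\tau$.*

(b) *A system is split if and only if it is a direct sum of systems $E_\sigma$.*

(c) *Tensor products of split systems are split.*

*Proof.* Systems are the finite-dimensional modules over the incidence algebra of the face poset. Its simple modules are the systems $K_\tau$ equal to $K$ at $\tau$ and zero elsewhere. We have
$$\operatorname{Hom}(F_\sigma,M)=M(\sigma),\qquad \operatorname{Hom}(M,E_\sigma)=M(\sigma)^*.$$
So $F_\sigma$ is projective and $E_\sigma$ is the injective envelope of $K_\sigma$.

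Consider the complex whose $j$-th term is $\bigoplus_{\sigma\subseteq\tau,\ |\tau\setminus\sigma|=j}F_\sigma$, with signed inclusions as differential. At a face $\rho\subseteq\tau$, it is the complex of the Boolean interval $[\rho,\tau]$, which is acyclic unless $\rho=\tau$. At other faces it is zero. It is therefore a projective resolution of $K_\tau$, and
$$\operatorname{Ext}^j(K_\tau,M)=H^j(\tau;M).$$

The multiplicity of $E_\tau$ in the $j$-th term of the minimal injective resolution of $M$ is $\dim\operatorname{Ext}^j(K_\tau,M)$. This vanishes for $j>|\tau|$. Statements (a) and (b) follow.

For (c), note that $E_\sigma\otimes E_\rho$ is $E_{\sigma\cup\rho}$ if $\sigma\cup\rho$ is a face, and zero otherwise. ∎

### 2.2. Trees

Let $I$ be a finite set with $|I|\ge2$. Our trees are rooted, their leaves are labelled bijectively by $I$, and each vertex has at least two inputs. "Edge" always means internal edge.

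Identify an edge with the set of leaves above it, and a tree with its set of edges. The trees then form a simplicial complex $\mathcal T_I$. Deleting an element of a face means contracting an edge.

An operad $P$ defines a system on $\mathcal T_I$ by $P(\tau)=\bigotimes_vP(\mathrm{in}\,v)$, with maps given by composition. The system of $Q\otimes P$ is the tensor product of the systems of $Q$ and $P$. The reduced bar complex is
$$B(P)(I)=C(\mathcal T_I;P).$$

We grade it by *syzygy degree*: total weight minus number of vertices. The differential raises this degree by one. The operad $P$ is **Koszul** if the cohomology is concentrated in degree $0$. In that case $P$ is quadratic and generated in weight one [Fr, §5.2], [LV, Chapter 7]. For any system $M$, we grade $C(\mathcal T_I;M\otimes P)$ in the same way, using the weights of $P$.

For $i\in I$, let $\mathcal S_{I,i}\subseteq\mathcal T_I$ be the subcomplex of *spine trees*, those whose edges all contain $i$. A spine tree is the same as an ordered partition of $I\setminus\{i\}$, and $C(\mathcal S_{I,i};P)$ is the bar complex of the twisted algebra $\partial P$ on that set. Thus **$P$ is $\partial$-Koszul when every $C(\mathcal S_{I,i};P)$ has cohomology only in syzygy degree $0$.**

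A tree containing $\sigma$ is obtained by inserting a tree at each vertex of $\sigma$. This gives degree-preserving isomorphisms of complexes
$$C(\mathcal T_I;E_\sigma\otimes P)\cong\bigotimes_{v}B(P)(\mathrm{in}\,v),\tag{1}$$
$$C(\mathcal S_{I,i};E_\sigma\otimes P)\cong\bigotimes_{v}C(\mathcal S_{\mathrm{in}\,v,\,i_v};P).\tag{2}$$
Here $v$ runs over the vertices of $\sigma$. In (2), $\sigma$ is a spine tree and $i_v$ is the input of $v$ leading to $i$.

### 2.3. The classical operads are $\partial$-Koszul

These facts are known [Kh]. We include proofs valid over any field.

*Com.* The complex $\mathcal S_{I,i}$ is the barycentric subdivision of the boundary of the simplex on $I\setminus\{i\}$. Its reduced homology lies in the top dimension, which is syzygy degree $0$.

*As.* The spine complex splits according to the linear orders of $I$. Take an order with $p$ letters before $i$ and $q$ after it. Its summand is spanned by chains of intervals containing $i$. This is the bidegree $(p,q)$ part of the bar complex of the Koszul algebra $K[x,y]$.

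*Lie.* The left-normed brackets starting with $x_i$ form a basis of $\mathrm{Lie}(I)$, and composition at $x_i$ concatenates them. Hence, on $\mathcal S_{I,i}$,
$$\mathrm{Lie}\cong\bigoplus_{\tau\text{ binary spine tree}}F_\tau.\tag{3}$$
The complex of $F_\tau$ is acyclic unless $|I|=2$, in which case it lies in degree $0$.

## 3. Proof of Theorem A

The following proof cuts a tree into spines. A related passage from twisted algebras to operads appears in work of Méndez [Me].

**Proposition 2.** *A $\partial$-Koszul operad is Koszul.*

*Proof.* Order $I$. In any tree, the edges with a given least leaf $m$ form a chain under inclusion. If $m\ne\min I$ and this chain is nonempty, call its largest member *lateral*. Let $\lambda(\tau)$ be the sum of the cardinalities of the lateral edges of $\tau$.

Contracting a nonlateral edge leaves the set of lateral edges unchanged. Contracting a lateral edge strictly decreases $\lambda$. So $\lambda$ defines a finite filtration of $B(P)(I)$. The associated graded complex splits according to the set $\sigma$ of lateral edges.

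The trees with lateral set $\sigma$ are obtained from the tree $\sigma$ by inserting a spine tree at each vertex $v$, directed towards the input $m_v$ that carries the least leaf. The summand indexed by $\sigma$ is therefore
$$\bigotimes_vC(\mathcal S_{\mathrm{in}\,v,\,m_v};P).$$
Its cohomology lies in degree $0$. Hence so does that of $B(P)(I)$. ∎

**Proposition 3.** *The algebra $A_Q$ is Koszul if and only if $Q$ is split on every $\mathcal S_{I,i}$.*

*Proof.* Let $\tau$ be a binary spine tree with $n+1$ leaves. Number its leaves starting with $i$ and moving towards the root. All contractions are then compositions $\circ_1$. So $C(\tau;Q)$ is the degree $n$ part of the bar complex of $A_Q$, and
$$H^j(\tau;Q)=\operatorname{Tor}^{A_Q}_{n-j,\,n}(K,K).\tag{4}$$
Thus $A_Q$ is Koszul exactly when $H^{>0}(\tau;Q)=0$ for all binary spine trees.

Assume this holds. We prove the same vanishing for every spine tree $\sigma$, by induction on the number of leaves and then by descending induction on the number of edges.

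If $\sigma$ is not binary, write $\sigma=\tau\setminus\{e\}$ with $\tau$ a spine tree. Cutting $\tau$ at $e$ gives spine trees $\tau'$ and $\tau''$ with fewer leaves. The faces not containing $e$ form a subcomplex of $C(\tau;Q)$, namely $C(\sigma;Q)$ shifted by one. The quotient is $C(\tau';Q)\otimes C(\tau'';Q)$. We obtain an exact sequence
$$H^j\big(C(\tau';Q)\otimes C(\tau'';Q)\big)\to H^j(\sigma;Q)\to H^{j+1}(\tau;Q).$$
For $j>0$, both outer terms vanish by induction. ∎

*Proof of Theorem A.* The first assertion is Proposition 2.

Suppose that $A_Q$ is Koszul and $P$ is $\partial$-Koszul. By Proposition 3 and Lemma 1(b), the restriction of $Q$ to $\mathcal S_{I,i}$ is a direct sum of systems $E_\sigma$. By (2), $C(\mathcal S_{I,i};Q\otimes P)$ is then a direct sum of tensor products of spine complexes of $P$. Its cohomology lies in degree $0$. This proves 1 ⇒ 2.

The implication 2 ⇒ 3 holds because Lie is $\partial$-Koszul.

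Finally, (3) gives a degree-preserving isomorphism
$$C(\mathcal S_{I,i};Q\otimes\mathrm{Lie})\cong\bigoplus_{\tau\text{ binary spine tree}}C(\tau;Q).$$
Together with (4), this proves 3 ⇒ 1. ∎

## 4. Replicators: proofs of Theorems B and D

Let $G$ be Perm or ComTrias, with $G(\varnothing)=0$. Let $\varepsilon:G\to\mathrm{Com}$ be the operad morphism sending every mark to $1$.

**Proposition 4.** *For every tree $\tau$, the cohomology $H^*(\tau;G)$ is concentrated in degree $\beta(\tau)$ and has dimension $w(\tau)$.*

*Proof.* For a chain map $f:C\to D$, write $\operatorname{Fib}(f)$ for its mapping fibre. Its term of degree $j$ is $C^j\oplus D^{j-1}$.

For a vertex $v$, let $\tau_v$ be the subtree consisting of $v$ and everything above it. Put $C_v=C(\tau_v;G)$. Let $D_v$ be the quotient complex obtained by applying $\varepsilon$ to the label of the root, and let $\varepsilon_v:C_v\to D_v$ be the projection. Put
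$$Z_v=\operatorname{Fib}(\varepsilon_v),\qquad Y_v=\operatorname{Fib}(\mathrm{id}_{C_v}).$$
The complex $Y_v$ is acyclic.

A basis element of $C_v$ is a contraction of $\tau_v$ with a mark at each vertex. Let $J$ be its root mark. Each element of $J$ equals, or lies above, a unique input of $v$. These inputs form a mark $\bar J$ on $\mathrm{in}\,v$. By the composition rule for marks, the differential preserves $\bar J$.

Fix $\bar J$. Let $c$ be a child of $v$, that is, a vertex immediately above it, and identify $c$ with the corresponding input of $v$. The part of a basis element on this branch has one of three forms.

- If the edge $vc$ is not contracted, it is a basis element of $C_c$.
- If $vc$ is contracted and $c\in\bar J$, it is again a basis element of $C_c$. Its root mark is the part of $J$ on this branch.
- If $vc$ is contracted and $c\notin\bar J$, it is a basis element of $D_c$.

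The choices on different branches are independent. Contracting $vc$ acts by the identity if $c\in\bar J$, and by $\varepsilon_c$ otherwise. Hence, with $c$ running over the children of $v$,
$$C_v\cong\bigoplus_{\bar J}\Big(\bigotimes_{c\in\bar J}Y_c\otimes\bigotimes_{c\notin\bar J}Z_c\Big).$$
The same description without a root mark gives $D_v\cong\bigotimes_cZ_c$.

Every summand for which $\bar J$ contains a child is acyclic. Let $L_v$ be the set of inputs of $v$ that are leaves. The inclusion of the remaining summands is a quasi-isomorphism
$$G(L_v)\otimes D_v\longrightarrow C_v,$$
and its composite with $\varepsilon_v$ is $\varepsilon\otimes\mathrm{id}$. It follows that
$$Z_v\simeq\operatorname{Fib}\big(G(L_v)\xrightarrow{\varepsilon}K\big)\otimes\bigotimes_cZ_c.$$
By induction,
$$C(\tau;G)\simeq G(L_{\rm root})\otimes\bigotimes_{v\ne\rm root}\operatorname{Fib}\big(G(L_v)\xrightarrow{\varepsilon}K\big).$$

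If $n_v\ge1$, the factor at $v$ has cohomology of dimension $g(n_v)-1$, in degree $0$. If $v$ is buried, the factor is $K$, in degree $1$. ∎

**Corollary 5.** *If $R$ is a replicator and $\tau$ has no buried vertex, then $H^j(\tau;R)=0$ for $j>0$. In particular, $A_R$ is Koszul.*

*Proof.* A contraction of a tree without buried vertices has no buried vertex. So these trees form a subcomplex of $\mathcal T_I$. On it, Perm and ComTrias are split by Proposition 4, and $R$ is split by Lemma 1(c). This subcomplex contains all spine trees, so Proposition 3 applies. ∎

**Lemma 6.** *If $G$ is one of the factors of a replicator $R$, then the systems $P$ and $G\otimes P$ on $\mathcal T_I$ are direct summands of $R\otimes P$, compatibly with weights.*

*Proof.* Order $I$. At each vertex of a tree, mark the input carrying the least leaf. This choice is compatible with contraction. It therefore defines a morphism from the constant system $K$ to Perm, and to ComTrias, with left inverse $\varepsilon$. Apply this splitting to all factors of $R$, or to all but one. ∎

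*Proof of Theorem B.* If $P$ is $\partial$-Koszul, then $R\otimes P$ is $\partial$-Koszul, and hence Koszul, by Corollary 5 and Theorem A. By Lemma 6, the spine complexes and bar complexes of $P$ are direct summands of those of $R\otimes P$. This gives the remaining implications. ∎

*Proof of Theorem D.* Take the resolution $G\to N^\bullet$ on $\mathcal T_I$ from Lemma 1(a). Tensoring with $P$ and taking chains are exact operations. We obtain a finite exact sequence of complexes
$$0\to B(G\otimes P)(I)\to C(\mathcal T_I;N^0\otimes P)\to C(\mathcal T_I;N^1\otimes P)\to\cdots$$
whose maps preserve syzygy degree.

By (1) and the Koszulness of $P$, the complex $C(\mathcal T_I;N^j\otimes P)$ has cohomology only in degree $0$, where it is
$$W^j=\bigoplus_\tau H^j(\tau;G)\otimes\bigotimes_vP^{\text{¡}}(\mathrm{in}\,v).$$
The two spectral sequences of the double complex give $H^sB(G\otimes P)(I)\cong H^s(W^\bullet)$. Proposition 4 identifies the terms $W^s$.

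Suppose that $w(\tau)\ne0$ and $\beta(\tau)=s\ge1$. Each buried vertex has at least two children, so at least $s+1$ vertices are childless. Each of these carries at least two leaves. The root carries a further leaf, because $w(\tau)\neq0$. Hence $n\ge2s+3$.

For sharpness, let $P$ be the free operad on one commutative binary generator. It is Koszul, and its system is $\bigoplus_{\tau\text{ binary}}F_\tau$. So $B(G\otimes P)(I)=\bigoplus_{\tau\text{ binary}}C(\tau;G)$. Consider the tree of $x\cdot m$, where $m$ is any bracketing of $s+1$ products $(y_jz_j)$. It has $2s+3$ leaves, $\beta=s$ and $w\ne0$. ∎

## 5. Gröbner bases: proofs of Theorems C and E

Suppose $P$ is generated in weight one, and choose a basis of the generators in each arity. For an ordered set $I$, order the inputs of each vertex by their least leaves. A *monomial* is a tree whose vertices are labelled by basis generators. These are the shuffle tree monomials of [DK].

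Choose a set of two-vertex monomials and call them *normal*. Call any monomial normal if all its two-vertex submonomials are normal. We say that this is a **PBW basis** if two conditions hold.

- The normal monomials form a basis of $P$.
- Some integer-valued function $h$ on monomials strictly decreases whenever a non-normal two-vertex submonomial is replaced by a normal monomial occurring in its expansion.

A quadratic Gröbner basis gives a PBW basis: let $h$ be the rank in the monomial order, within each arity. We call $P$ *monomial* if the non-normal two-vertex monomials vanish in $P$.

*Proof of Theorem C.* We use the filtration of Priddy and Hoffbeck [Ho], with coefficients in $R$.

For a monomial $m$, let $t(m)$ be its tree. Let $\nu(m)$ be the set of edges whose two-vertex submonomial is not normal.

A basis element of $P(\tau)$ is a choice of normal monomial at each vertex of $\tau$. After substitution, this is the same as a monomial $m$ with $\nu(m)\subseteq\tau\subseteq t(m)$. Hence, as a vector space,
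$$B(R\otimes P)(I)=\bigoplus_m\ \bigoplus_{\nu(m)\subseteq\tau\subseteq t(m)}R(\tau),$$
and the syzygy degree is $|t(m)|-|\tau|$.

Contracting an edge outside $\nu(m)$ preserves $m$. Contracting an edge in $\nu(m)$ and rewriting to normal form gives only monomials with smaller $h$. The filtration by $h$ therefore has associated graded complex
$$\bigoplus_m\ \bigotimes_\kappa C(\kappa;R),\tag{5}$$
where $\kappa$ runs over the trees obtained by cutting $t(m)$ along $\nu(m)$.

Each $\kappa$ is the tree of a normal monomial. If none has a buried vertex, then Corollary 5 shows that (5) has cohomology only in degree $0$. So $R\otimes P$ is Koszul.

Now suppose that $P$ is monomial and some normal monomial has a buried vertex $v$. The submonomial $m$ formed by $v$, its parent and its children is normal. Its tree has $\beta=1$ and $w\ne0$. In the binary case it has the shape $x((yz)(uv))$.

Since $P$ is monomial, the bar complex equals its associated graded complex. So for a factor $G$ of $R$, the complex $C(t(m);G)$ is a direct summand of $B(G\otimes P)$. Proposition 4 and Lemma 6 give $H^1B(R\otimes P)\ne0$. ∎

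*Proof of Theorem E.* By induction, it suffices to treat $R=G$. Denote the binary marks by
$$\mathsf a=\{1\},\qquad \mathsf b=\{2\},\qquad \mathsf c=\{1,2\},$$
omitting $\mathsf c$ for Perm. Order them by $\mathsf b<\mathsf a<\mathsf c$.

A monomial in the binary operations of $G\otimes P$ is a pair $(m,\xi)$, where $m$ is a monomial for $P$ and $\xi$ labels its vertices by these letters. Compare pairs first by $m$, and then lexicographically by $\xi$, read in preorder (root first). Shuffle composition preserves the relative preorder of the vertices of each factor. So this is an admissible order.

On a left comb, $\xi$ is a word read from the root. Call the word *reduced* if every $\mathsf b$ is followed only by $\mathsf b$'s. The letters after the first $\mathsf b$ do not affect the composite mark. Replacing them by $\mathsf b$ makes a non-reduced word reduced and smaller.

On a fixed left comb, reduced words correspond bijectively to marks. Indeed, list the leaves from the root upwards, with the least leaf last. The last marked leaf determines the position of the first $\mathsf b$, and there is no $\mathsf b$ exactly when the least leaf is marked. Each earlier letter is $\mathsf c$ or $\mathsf a$ according as the second input of its vertex is marked or not.

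Call $(m,\xi)$ reduced if $m$ is normal and $\xi$ is reduced. By the bijection, the reduced pairs form a basis of $G\otimes P$.

Every other pair is a linear combination of smaller reduced pairs. If $m$ is normal, reduce $\xi$. Otherwise, expand $m$ in smaller normal monomials, and represent the composite mark by a reduced word on each of these left combs.

Being reduced is a condition on two-vertex submonomials. The relations that rewrite the non-reduced two-vertex monomials therefore form a quadratic Gröbner basis, and its normal monomials are left combs.

Now take $P=\mathrm{Com}$ with the reverse of the path-lexicographic order. Its normal monomials are $(\cdots((x_1x_2)x_3)\cdots)x_n$. Apply the construction $k$ times with $G=\mathrm{Perm}$. Index each generator of $\mathrm{Perm}^{\otimes k}$ by the set $S$ of factors carrying $\mathsf b$. The normal two-vertex monomials are then exactly $\mu_S(\mu_T(x_1,x_2),x_3)$ with $S\subseteq T$.

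If a binary operad has a quadratic Gröbner basis, its Koszul dual has one for the opposite order, with the complementary set of leading terms ([Ho, §5], with the dictionary of [DK]). The dual of $\mathrm{Perm}^{\otimes k}$ is the $k$-fold splitting of Lie, as recalled in §6.1. ∎

## 6. Consequences and limits

### 6.1. Splittings

Assume $\operatorname{char}K=0$, and let $P$ be binary quadratic. If $G\otimes P$ is Koszul, then it is binary quadratic, so it equals the Manin white product of $G$ and $P$. Its Koszul dual is then $\mathrm{PreLie}\bullet P^!$ for $G=\mathrm{Perm}$, and $\mathrm{PostLie}\bullet P^!$ for $G=\mathrm{ComTrias}$ [Va]. These are the two splittings of $P^!$ [BBGN].

Khoroshkin [Kh] proved that the associative enveloping algebra functor of a Koszul operad $O$ has the Poincaré–Birkhoff–Witt property if and only if $\partial(O^!)$ is Koszul. Theorem B therefore gives the following.

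**Corollary 7.** *In characteristic zero, the class of binary Koszul operads whose associative enveloping algebras have the PBW property is closed under dendriform and tridendriform splitting.*

### 6.2. The classical families

**Corollary 8.** *Over any field, $R\otimes P$ is Koszul for every replicator $R$ and every*
$$P\in\{\mathrm{Com},\mathrm{As},\mathrm{Lie},\mathrm{Zinb}\}.$$
*In characteristic zero, any sequence of dendriform and tridendriform splittings applied to Lie, As, Com or Leib gives a Koszul operad.*

*Proof.* For Com, As and Lie, use §2.3 and Theorem B.

The operad Zinb has the rewriting rule $(xy)z\to x(yz)+x(zy)$. The right-normed words form a basis [Lo, 7.1], and they have no buried vertices.

Define $h$ by evaluating a word with all variables equal to $1$ and with product $(x,y)\mapsto x(y+1)$. On positive integers this product is strictly increasing in both arguments. Moreover, $x(y+1)(z+1)$ exceeds both $x(yz+y+1)$ and $x(yz+z+1)$. So the right-normed words form a PBW basis, and Theorem C applies.

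The second assertion follows by Koszul duality and §6.1. ∎

The bar complexes in the first assertion are defined over $\mathbb Z$ and are finite and free in each arity. By universal coefficients, that assertion also holds over $\mathbb Z$.

### 6.3. Koszulness of $P$ alone is not enough

This failure occurs even among the operads descended from Loday's. In characteristic zero, let $P$ be the $k$-fold dendriform splitting of As. It is Koszul, with $\dim P^{\text{¡}}(n)=n!\,d_n$ and $d_n=n^k$.

By Theorem D, the Euler characteristic of $B(\mathrm{Perm}\otimes P)(5)$ is $5!$ times the sum of $(-1)^{\beta(\tau)}w(\tau)\prod_vd_{|\mathrm{in}\,v|}$ over planar trees with five leaves. The nonzero contributions are:

| Trees | Contribution |
|---|---|
| the corolla | $5d_5$ |
| two vertices | $18d_2d_4+12d_3^2$ |
| ternary root with two binary children | $3d_2^2d_3$ |
| chain with arities $2,3,2$ | $6d_2^2d_3$ |
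| shape $x((yz)(uv))$ | $-2d_2^4$ |

For $k=0$ the sum is $42$, Loday's count of planar binary trees. For $k=7$ it is $418021261-536870912<0$. So the di-version of the sevenfold splitting of As is not Koszul.

The sufficient condition in Theorem B is not necessary either. In $\mathrm{Zinb}(3)$, the element $x(yz)$ is not in the span of the monomials whose inner product involves $x$. So Zinb is not $\partial$-Koszul, although all its replications are Koszul.

For a general Koszul operad $P$, Theorem D reduces the Koszulness of $G\otimes P$ to the exactness of $W^\bullet$ in positive degrees. I do not know a finite necessary and sufficient criterion outside the monomial case.
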